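# Gluing and telescoping: a short proof of the $C^1$-classification of gapped parent Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Ogata proved that two parent Hamiltonians of primitive matrix product states are joined by a uniformly gapped, translation-invariant path if and only if their bond dimensions agree. We give a self-contained proof by elementary linear algebra, including the proof of the spectral gap. The new step is a gap criterion. Injectivity provides a local operator that glues ground states of adjacent intervals, and a telescoping sum turns any such operator, however large its norm, into a gap. No decay estimate, canonical form or quasi-adiabatic evolution is needed.

## 1. The theorem

We use the definitions of [BO]. Fix $n\ge2$ and put $V=\mathbb C^n$. Intervals are intervals of integers.

An *interaction* assigns an operator $\Phi(X)\ge0$ on $V^{\otimes X}$ to each finite nonempty $X\subset\mathbb Z$. All interactions are translation invariant and of finite range. The set $\mathcal J_R$ consists of those that vanish on sets of diameter greater than $R$. The associated Hamiltonian is
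$$H_I=\sum_{X\subset I}\Phi(X),\qquad H_N:=H_{[1,N]} .$$

Two Hamiltonians are **$C^1$-equivalent** if their interactions are joined by a continuous, piecewise $C^1$ path $\Phi(t)$, $t\in[0,1]$, in some $\mathcal J_R$, with the following property. There are $\gamma>0$, $N_0$ and smooth functions $\alpha\le\beta$ such that, for all $t$ and all $N\ge N_0$, the smallest eigenvalue of $H_N(t)$ lies in $[\alpha(t),\beta(t)]$ and the rest of the spectrum lies in $[\beta(t)+\gamma,\infty)$.

Let $B=(B_1,\dots,B_n)$ be a tuple in $\mathrm{Mat}_k=\mathrm{Mat}_k(\mathbb C)$. For a word $w=w_1\cdots w_N$, write $B_w=B_{w_1}\cdots B_{w_N}$, and let $|w\rangle$ be the corresponding basis vector of $V^{\otimes N}$. Define
$$\Gamma_N:\mathrm{Mat}_k\to V^{\otimes N},\qquad \Gamma_N(X)=\sum_{|w|=N}\operatorname{Tr}(XB_w^*)\,|w\rangle .$$
Let $\mathcal G_N$ be the range of $\Gamma_N$, and $G_N$ the orthogonal projection onto it. The *parent Hamiltonian* $H^{B,m}$ has the term $1-G_m$ on every interval of $m$ sites. The *intersection property* is
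$$\ker H^{B,m}_N=\mathcal G_N\quad\text{for all }N\ge m. \tag{I$_m$}$$
The class $\mathcal H_k$ consists of all $H^{B,m}$ such that (I$_m$) holds and the map $\mathbb E(X)=\sum_\mu B_\mu XB_\mu^*$ is primitive with spectral radius $1$.

Call $B$ **$s$-injective**, for $s\ge1$, if the products $B_w$ with $|w|=s$ span $\mathrm{Mat}_k$. Equivalently, $\Gamma_s$ is injective. We use primitivity only through the fact that $B$ is $s$-injective for some $s$. This is one of the standard definitions of primitivity [SW, Definition 2], and Section 3 derives it from the spectral definition. Let $s(B)$ be the least such $s$.

**Theorem** ([BO, Theorem 2.5]). *Let $H=H^{B,m}\in\mathcal H_k$ and $H'=H^{B',m'}\in\mathcal H_{k'}$. Then $H$ and $H'$ are $C^1$-equivalent if and only if $k=k'$. In that case the path can be taken in $\mathcal J_{\max\{M,M'\}}$, where*
$$M=\max\{m,\,s(B)+1\},\qquad M'=\max\{m',\,s(B')+1\}.$$

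Once a presentation $(B,m)$ is fixed for each Hamiltonian, $M$ depends only on $H$ and $M'$ only on $H'$, as the statement in [BO] requires.

## 2. Earlier proofs and what is new

A classification that allows blocking of sites was given in [SPC]. The theorem above keeps translation invariance. Its known proofs have three parts.

**Connecting the tuples.** Bachmann and Ogata use Jordan forms, Vandermonde matrices and transversality. Szehr and Wolf [SW] independently found a much shorter argument: a complex line through two primitive tuples contains only finitely many non-primitive ones. A one-paragraph version appears in [SMP]. We use their argument.

**The uniform gap.** After [SW], this is the substantial part. Bachmann and Ogata quote a quantitative gap theorem from Fannes, Nachtergaele and Werner [FNW]; see also [N]. They then control the Perron–Frobenius data of $\mathbb E$ along the path.

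The simplest earlier proof of the gap that I know is that of Rozmán, Molnár and Schuch [RMS]. Like [FNW], it compares $H$ with a blocked Hamiltonian and bounds the blocked gap through the overlap of neighbouring ground spaces. It then expresses that overlap as an eigenvalue problem in dimension $k^4$ and analyses its limit as the blocks grow.

**Necessity of $k=k'$.** Bachmann and Ogata determine the ground states of the half-infinite chains and apply the automorphic equivalence theorem of [BMNS].

**What is new** is Proposition 3 and the resulting proof of the uniform gap. The methods of [FNW, N, RMS] must show that an overlap is *small*, which calls for an asymptotic analysis of long blocks. Proposition 3 needs only that one explicit local operator has *finite* norm. The blocked Hamiltonian, the overlap estimate and the limit analysis all disappear. Uniformity along a path follows because the operator is a continuous function of $B$.

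For necessity, we observe that a routine count of eigenvalues on one finite chain suffices.

Some ingredients are borrowed:

- Lemma 1, and the idea of inverting $\Gamma_s$ on part of the chain, are standard [FNW, PVWC].
- Differences of nested ground-space projections come from the martingale method [N].
- Averaging over the position of a cut also occurs in [KL], there under a decay hypothesis.
- Changing the interaction range by linear interpolation is as in [BO].

Everything needed for the theorem is proved below.

## 3. Two consequences of injectivity

Let $E_{ij}$ be the matrix units, and put
$$v^N_{ij}=\Gamma_N(E_{ij})=\sum_{|w|=N}\overline{(B_w)_{ij}}\;|w\rangle,\qquad v^0_{ij}=\delta_{ij}.$$
These vectors span $\mathcal G_N$, and matrix multiplication gives
$$v^{a+b}_{ij}=\sum_{p=1}^k v^a_{ip}\otimes v^b_{pj}. \tag{1}$$

In its spectral form, primitivity with spectral radius $1$ says that $\mathbb E^N(X)\to\operatorname{Tr}(\rho X)\,e$ for positive definite matrices $e,\rho$. The Gram matrix $\langle v^N_{ij},v^N_{pq}\rangle=\mathbb E^N(E_{jq})_{ip}$ then tends to the invertible matrix $e\otimes\rho^{\mathsf T}$. So $B$ is $s$-injective for some $s$. The map $\mathbb E$ plays no further role.

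**Lemma 1.** *If $B$ is $s$-injective, then it is $N$-injective for every $N\ge s$, and* (I$_m$) *holds for every $m\ge s+1$.*

*Proof.* Writing $1$ as a combination of products of length $s$ gives matrices $A_\mu$ with $\sum_\mu B_\mu A_\mu=1$. The identity $X=\sum_\mu B_\mu(A_\mu X)$ shows that $N$-injectivity implies $(N+1)$-injectivity.

Property (I$_m$) follows by induction on $N$ from
$$(\mathcal G_N\otimes V)\cap(V\otimes\mathcal G_N)=\mathcal G_{N+1}\qquad(N\ge s+1).$$
The inclusion $\supset$ follows from (1). Let $\psi$ belong to the left side. Then there are matrices $X_\nu,Y_\mu$ such that, for all letters $\mu,\nu$ and all words $w$ of length $N-1$,
$$\overline{\psi_{\mu w\nu}}=\operatorname{Tr}(X_\nu B_\mu B_w)=\operatorname{Tr}(Y_\mu B_wB_\nu).$$
These $B_w$ span $\mathrm{Mat}_k$, so $X_\nu B_\mu=B_\nu Y_\mu$. Multiplying on the right by $A_\mu$ and summing gives $X_\nu=B_\nu Z$, where $Z=\sum_\mu Y_\mu A_\mu$. Hence $\overline{\psi_{\mu w\nu}}=\operatorname{Tr}(ZB_\mu B_wB_\nu)$, and $\psi\in\mathcal G_{N+1}$. ∎

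If $T$ is an operator on $V^{\otimes 2s}$, write $T_a$ for $T$ acting on the sites $a-s+1,\dots,a+s$. Say that $T$ **glues** a sequence of subspaces $\mathcal K_N\subset V^{\otimes N}$ if, for all $a,b\ge s$,
$$T_a(\mathcal K_a\otimes\mathcal K_b)\subset\mathcal K_{a+b}\qquad\text{and}\qquad T_a\psi=\psi\ \text{ for all }\psi\in\mathcal K_{a+b}. \tag{2}$$
The operator $T$ need not be self-adjoint.

**Lemma 2.** *If $B$ is $s$-injective, there is an operator $T$ on $V^{\otimes2s}$ that glues the spaces $\mathcal G_N$. Both $T$ and $G_s$ depend smoothly on the $s$-injective tuple $B$.*

*Proof.* The left inverse $L=(\Gamma_s^*\Gamma_s)^{-1}\Gamma_s^*$ of $\Gamma_s$ is smooth in $B$. Hence so are $G_s=\Gamma_sL$ and
$$T=k^{-1}\,\Gamma_{2s}\circ\mathrm{mult}\circ(L\otimes L),\qquad\text{where }\mathrm{mult}(X\otimes Y)=XY .$$
By definition, $T(v^s_{ip}\otimes v^s_{qj})=k^{-1}\delta_{pq}\,v^{2s}_{ij}$. For $a,b\ge s$, equation (1) then gives
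$$T_a(v^a_{ip}\otimes v^b_{qj})=\sum_{x,y}v^{a-s}_{ix}\otimes T(v^s_{xp}\otimes v^s_{qy})\otimes v^{b-s}_{yj}=k^{-1}\delta_{pq}\,v^{a+b}_{ij}.$$
This proves the first half of (2). Summing over $p=q$ gives $T_av^{a+b}_{ij}=v^{a+b}_{ij}$, which is the second half. ∎

## 4. Gluing implies a gap

Project a vector onto the ground spaces of longer and longer initial segments of the chain. Gluing shows that the squared norm lost in $\ell$ consecutive steps is at most a constant times that lost in the first $s$ of them, up to a local energy term. The constant does not depend on $\ell$. Summing over all starting points counts each step $\ell$ times on one side and only $s$ times on the other. For large $\ell$, the energy must make up the difference.

**Proposition 3.** *Let $H$ be the Hamiltonian of an interaction. Suppose that an operator $T$ on $V^{\otimes2s}$ glues the spaces $\mathcal K_N=\ker H_N$. Choose*

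- *a number $C\ge1+\|T\|$,*
- *an integer $\ell\ge4C^2s$,*
- *a number $g>0$ such that none of $H_1,\dots,H_{2\ell}$ has an eigenvalue in $(0,g)$.*

*Then, for every $N$, all nonzero eigenvalues of $H_N$ are at least $g/(32C^2)$.*

*Proof.* Fix $N$. All operators below act on $V^{\otimes N}$. For $a\in\mathbb Z$, put $W_a=(a-\ell,a+\ell]\cap[1,N]$. Let $P_a$ be the orthogonal projection onto $\ker H_{(-\infty,a]\cap[1,N]}$, and $Q_a$ the one onto $\ker H_{W_a}$.

Since the interaction is positive, the $P_a$ decrease. They equal $1$ for $a\le0$ and $P_N$ for $a\ge N$. Thus, for $r\ge1$, the difference $D^r_a=P_a-P_{a+r}$ is an orthogonal projection, and telescoping gives
$$\sum_{a\in\mathbb Z}D_a^r=r\,(1-P_N). \tag{3}$$

We claim that
$$\|D_a^\ell\phi\|\le C\,\|D_a^s\phi\|\qquad\text{whenever }Q_a\phi=\phi. \tag{4}$$
If $a\le\ell$, then $Q_a=P_{a+\ell}$ and the left side vanishes. If $a+s\ge N$, then $D^\ell_a=D^s_a$.

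In the remaining case, put $b=\min\{\ell,N-a\}$, so that $a,b\ge s$. The vector $\phi$ is annihilated by $H_{(a,a+b]}$, and $P_a$ acts only on the sites $[1,a]$. Therefore
$$P_a\phi\in\mathcal K_a\otimes\mathcal K_b\otimes V^{\otimes(N-a-b)}.$$
The first half of (2) gives $(1-P_{a+\ell})T_aP_a\phi=0$. The second half, applied to $\mathcal K_{a+s}$, gives $(1-T_a)P_{a+s}=0$. Hence
$$D^\ell_a\phi=(1-P_{a+\ell})P_a\phi=(1-P_{a+\ell})(1-T_a)P_a\phi=(1-P_{a+\ell})(1-T_a)D^s_a\phi .$$
Since $\|1-T_a\|\le C$, this proves (4).

For an arbitrary vector $\psi$, apply (4) to $\phi=Q_a\psi$. The triangle inequality gives
$$\|D^\ell_a\psi\|\le C\|D^s_a\psi\|+(C+1)\|(1-Q_a)\psi\| .$$
Square this, using $(x+y)^2\le2x^2+2y^2$ and $C+1\le2C$. Since $W_a$ has at most $2\ell$ sites, we also have $1-Q_a\le g^{-1}H_{W_a}$. The result is the operator inequality
$$D^\ell_a\le2C^2D^s_a+8C^2g^{-1}H_{W_a}.$$

Now sum over $a\in\mathbb Z$. Each interaction term lies in at most $2\ell$ of the windows $W_a$, so (3) yields
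$$\ell\,(1-P_N)\le2C^2s\,(1-P_N)+16\,C^2\ell\,g^{-1}H_N .$$
As $2C^2s\le\ell/2$, we conclude that $H_N\ge\dfrac{g}{32C^2}\,(1-P_N)$. ∎

## 5. Proof of the theorem

### Necessity

Suppose that $H$ and $H'$ are $C^1$-equivalent, and fix one $N\ge\max\{N_0,M,M'\}$. The ordered eigenvalues of $H_N(t)$ are continuous in $t$, and none of them ever equals $\beta(t)+\gamma/2$. So the number of eigenvalues below $\beta(t)+\gamma/2$, counted with multiplicity, is constant.

This number is the multiplicity of the smallest eigenvalue. By the intersection property and Lemma 1, it equals $k^2$ at $t=0$ and $k'^2$ at $t=1$. Hence $k=k'$.

### Sufficiency

Let $k=k'$ and $R=\max\{M,M'\}$. By Lemma 1, both $B$ and $B'$ are $(R-1)$-injective. We construct three smooth paths in $\mathcal J_R$:
$$H^{B,m}\longrightarrow H^{B,R}\longrightarrow H^{B',R}\longrightarrow H^{B',m'}.$$

**The outer paths.** For $N\ge R$, both $H^{B,m}_N$ and $H^{B,R}_N$ have kernel $\mathcal G_N$. By Lemma 2 and Proposition 3 with $s=R$, both are at least $\gamma_1(1-G_N)$, for some $\gamma_1>0$ independent of $N$. Every convex combination of the two has the same kernel and the same lower bound. Linear interpolation of the interactions therefore gives the first path. The third is obtained in the same way from $B'$, with a gap $\gamma_3>0$.

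**The middle path.** Following [SW], consider the tuples $(1-z)B+zB'$ for $z\in\mathbb C$. The matrix entries of the corresponding map $\Gamma_{R-1}$ are polynomials in $\bar z$, and some $k^2\times k^2$ minor is nonzero at $z=0$. So $(R-1)$-injectivity fails only on a finite set $F\subset\mathbb C$. This set contains neither $0$ nor $1$. The arcs
$$z_\lambda(t)=t+\mathrm i\,\lambda\,t(1-t),\qquad t\in[0,1],$$
indexed by $\lambda\in\mathbb R$, meet each other only at $0$ and $1$. One of them therefore avoids $F$. It gives a smooth path $B(t)$ of $(R-1)$-injective tuples from $B$ to $B'$.

Put $H(t)=H^{B(t),R}$. By Lemma 1, for $N\ge R$ the kernel of $H_N(t)$ is the space $\mathcal G_N$ of $B(t)$, of dimension $k^2$. By Lemma 2 with $s=R$, the interaction is smooth in $t$, and these kernels are glued by a continuous family $T(t)$. Fix
$$C=1+\max_t\|T(t)\|,\qquad \ell=\lceil4C^2R\rceil .$$

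For $j<R$ we have $H_j(t)=0$. For $R\le j\le2\ell$, the smallest nonzero eigenvalue of $H_j(t)$ is its $(k^2+1)$-th eigenvalue, a positive continuous function of $t\in[0,1]$. These finitely many functions have a common lower bound $g>0$. Proposition 3 now gives the gap $\gamma_2=g/(32C^2)$ for all $t$ and $N$.

**Conclusion.** The concatenation of the three paths is continuous, piecewise smooth and contained in $\mathcal J_R$. For $N\ge R$, the smallest eigenvalue is $0$ along the whole path, and all other eigenvalues are at least $\gamma=\min\{\gamma_1,\gamma_2,\gamma_3\}$. This is $C^1$-equivalence, with $\alpha=\beta=0$ and $N_0=R$. ∎

## 6. Remarks

1. **The range.** The proof in [BO] produces $M=\max\{m,k^4+1\}$ by citing the quantum Wielandt inequality: $s(B)\le k^4$ for every primitive tuple [SPWC]. Our proof does not need that inequality. It shows, however, that our $M=\max\{m,s(B)+1\}$ is never larger than theirs.

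2. **Split ground levels.** The necessity argument also works if, for $0<t<1$, the interval $[\alpha(t),\beta(t)]$ is allowed to contain several distinct eigenvalues.

3. **Edge states.** Bachmann and Ogata also identify the ground states of each half-infinite chain with the states on $\mathrm{Mat}_k$ [BO, Proposition 2.4]. That separate result interprets $k$ as a number of edge modes. We neither use nor reprove it.
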